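\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}

\newcommand{\hX}{\widehat X}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title[Weierstrass measures on stable curves]{A short proof of the limit formula for Weierstrass measures on stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it We give a short proof of the theorem of Ng and Yeung on the limit of the Weierstrass measures of a stable curve which is irreducible or of compact type. The theorem is deduced from an elementary estimate for the Wronskian of a possibly incomplete linear series on a fixed Riemann surface. The argument also gives a rate of convergence, and it reproves the theorem of Mumford and Neeman for smooth curves.}
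\end{abstract}

\maketitle

\head{1. Introduction}

\para{1.1} The Weierstrass points of the powers of an ample line bundle on a compact Riemann surface of genus $g\geqslant2$ are dense, by Olsen \cite{Ol}. Mumford \cite{M} and Neeman \cite{N} showed that they are equidistributed for the normalized Bergman measure. On rational nodal curves even density can fail, see \cite{L1}, \cite{FL}. Ng and Yeung \cite{NY} explained this by determining the limit distribution on stable curves which are irreducible or of compact type. The purpose of this paper is to give a short and self-contained proof of their theorem.

\para{1.2} The terminology is fixed in Section 2. Let $X$ be a stable curve with normalization $\tau:\hX\to X$, and let $\mu^B_{\hX}$ be the sum of the Bergman measures of the components of $\hX$. We write $\mu^W_L$ for the probability measure defined by the Weierstrass divisor of a line bundle $L$ on $X$. If $X$ is reducible, this divisor is defined by means of a smoothing of $(X,L)$, which may be chosen arbitrarily.

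\begin{theo}
Let $X$ be a stable curve of genus $g\geqslant2$ and $L$ a line bundle of positive degree on $X$.

(a) If $X$ is irreducible with nodes $p_1,\dots,p_k$, then as $m\to\infty$ the measures $\mu^W_{mL}$ converge weakly to
$$\mu_X=\frac1g\Big(\tau_*\mu^B_{\hX}+\sum_{i=1}^k\delta_{p_i}\Big).$$

(b) If $X$ is of compact type, then they converge weakly to $\mu_X=\frac1g\,\tau_*\mu^B_{\hX}$.

More precisely, in both cases there is a constant $C$ depending only on $X$ such that
\begin{equation}\label{rate}
\Big|\int_X\phi\,\mu^W_L-\int_X\phi\,\mu_X\Big|\leqslant C\,\frac{\log N}{N}\,\|\phi\circ\tau\|_{C^2}
\end{equation}
for every line bundle $L$ of degree $N>2g-2$ and every function $\phi$ on $X$ with $\phi\circ\tau\in C^2(\hX)$.
\end{theo}

Parts (a) and (b) are Theorem 3 of \cite{NY}, and they contain Theorem 2 of that paper, the case of one node. The estimate \eqref{rate} is an addition. As the Bergman measure of $\mathbb P^1$ is zero, we also recover Corollary 1 of \cite{NY}.

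\begin{coro}
On an irreducible rational curve with nodes $p_1,\dots,p_g$, the measures $\mu^W_{mL}$ converge weakly to $\frac1g\sum_{i=1}^g\delta_{p_i}$.
\end{coro}

\para{1.3} Theorem 1 follows from a statement about a single smooth curve. For a space $V$ of sections of a line bundle, denote by $W(V)$ the divisor of its Wronskian. Divisors are regarded as sums of point masses.

\begin{theo}
Let $Y$ be a compact connected Riemann surface. There is a constant $C$ such that, for every line bundle $L$ on $Y$ of degree $N\geqslant2$, every subspace $V\subset H^0(Y,L)$ of dimension $n\geqslant1$ and every $\phi\in C^2(Y)$,
$$\Big|\int_Y\phi\,W(V)-n^2\int_Y\phi\,\mu^B_Y\Big|\leqslant C\,n\,(N-n+2)\log N\;\|\phi\|_{C^2}.$$
\end{theo}

The case $V=H^0(Y,L)$ gives the theorem of Mumford and Neeman. What matters here is that $V$ may be any subspace of bounded codimension, because the linear series that a stable curve induces on the components of $\hX$ are of this kind.

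\para{1.4} Let us describe the proof of Theorem 2. Take a basis $s_1,\dots,s_n$ of $V$ and divide $\det(s_i(x_j))$ by the factors which vanish when two of the points coincide. On the diagonal $x_1=\dots=x_n$ the quotient is the Wronskian. In each variable it has only $N-n+1$ zeros, so its norm loses little when the points are moved into a short segment. On a short segment, a mean value inequality bounds it by the Wronskian. Thus the logarithm of the norm of the Wronskian is close to a constant in $L^1$, and taking the Laplacian gives the result.

The proof in \cite{NY} works with a degenerating family. It computes the limit of the Bergman measures from the asymptotics of abelian differentials, makes Neeman's Fourier analysis on the Jacobian uniform in the family, interchanges two limits, and then passes from one node to several. We need none of these steps, and we do not use Neeman's theorem. In particular the limit of the Bergman measures (\cite[Theorem 1]{NY}, see also \cite[Remark 16.4]{dJ} and \cite{Sh}) plays no role and is not reproved.

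\para{1.5} The tools are classical. The Green function is that of Arakelov \cite{Ar}, and the quotient in {\bf 1.4} appears in the work of Faltings \cite{F}. For Weierstrass points in Arakelov theory see Burnol \cite{B}. Lemma 1 is a version, for complex valued functions, of the argument behind P\'olya's mean value theorem \cite{P}. Lemma 2 is an estimate of Bernstein--Walsh type. Lemma 3 is the construction of the aspects of a limit linear series, due to Eisenbud and Harris \cite{EH}.

Apart from \cite{NY}, the closest earlier work is Amini's non-Archimedean equidistribution theorem \cite{Am}. It gives the limiting proportion of Weierstrass points on each component of a semistable curve. Remark 1.4 of \cite{Am} also states, with the details omitted, that they are equidistributed on each component of genus at least two. We have not found Theorem 2 in the literature.

\head{2. Preliminaries}

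\para{2.1} Let $Y$ be a compact connected Riemann surface of genus $h\geqslant0$. Let $\omega_1,\dots,\omega_h$ be a basis of $H^0(Y,K_Y)$, orthonormal for $\sqrt{-1}\int_Y\alpha\wedge\overline\beta$. The Bergman measure $\mu^B_Y=\sqrt{-1}\sum_i\omega_i\wedge\overline{\omega_i}$ has mass $h$. Fix a smooth positive area form $\mu$ of mass one such that
$$\mu^B_Y=h\mu.$$
This determines $\mu$ if $h\geqslant1$, and any choice will do if $h=0$. We put $dd^c=\frac{\sqrt{-1}}{\pi}\partial\overline\partial$, so that $dd^c\log|z|=\delta_0$.

Fix finitely many charts $\{|z|<4\}$ whose unit discs cover $Y$, and on each of them a smooth function $\psi$ with $dd^c\psi=\mu$. Area in a chart is denoted by $dA$. In Sections 2 and 3, the letter $C$ stands for constants depending only on $Y$ and these choices.

\para{2.2} We recall the Green function. By the K\"unneth formula, the form
$$\eta=\mu(x)+\mu(y)-\sqrt{-1}\sum_i\big(\omega_i(x)\wedge\overline{\omega_i(y)}+\omega_i(y)\wedge\overline{\omega_i(x)}\big)$$
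on $Y\times Y$ represents the class of the diagonal $\Delta$. So $\cO(\Delta)$ has a smooth metric of curvature $\eta$. Let $G(x,y)$ be the logarithm of the norm of its canonical section. It is symmetric, as $\eta$ is, and $dd^cG(\cdot,y)=\delta_y-\mu$. In a chart,
$$G(x,y)=\log|x-y|+\gamma(x,y),$$
where $\gamma$ is smooth and $dd^c\gamma=-\eta$. Restricting to $\Delta$ gives $dd^c\gamma(z,z)=2(h-1)\mu$. Hence $\|dz\|=e^{-\gamma(z,z)}$, which is compatible with changes of coordinate, defines a metric on $K_Y$ of curvature $(\deg K_Y)\mu$.

For $y\in Y$, $|a|<1$ and $0<\rho\leqslant1$ we have
\begin{equation}\label{green}
G\leqslant C,\qquad \frac1\rho\int_0^\rho G(a+t,y)\,dt\geqslant\log\rho-C,\qquad \int_{|z|<2}|\nabla_zG(z,y)|\,dA\leqslant C.
\end{equation}
The first bound holds by compactness. If $y$ lies in $\{|z|\leqslant3\}$, the other two follow from the same bounds for $\log|z-y|$. Otherwise $G(\cdot,y)$ and its gradient are uniformly bounded on $\{|z|\leqslant2\}$.

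Every line bundle $L$ has a metric of curvature $(\deg L)\mu$. For such a metric and a non-zero holomorphic section $s$, the Poincar\'e--Lelong formula gives
\begin{equation}\label{pl}
dd^c\log\|s\|=\dv s-(\deg L)\mu,\qquad \log\|s\|=\sum_{y\in\dv s}G(\cdot,y)+\mathrm{const}.
\end{equation}
Sums over a divisor are taken with multiplicity.

\para{2.3} Let $L$, $N$, $V$, $n$ be as in Theorem 2, with a metric on $L$ as above, and put $c=N-n+1$. Note that $c\geqslant0$. On each chart $L$ has a holomorphic frame $\sigma$ with $\|\sigma\|=e^{-N\psi}$, since a harmonic function on a disc is the real part of a holomorphic one. Choose a basis $s_i=f_i\sigma$ of $V$ and let
$$w_k=\det\big(f_i^{(j-1)}\big)_{1\leqslant i,j\leqslant k},\qquad 1\leqslant k\leqslant n.$$
The expressions $w_k\,\sigma^k(dz)^{\binom k2}$ glue to a non-zero section of $L^k\otimes K_Y^{\binom k2}$. The logarithm of its norm is
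$$u_k=\log|w_k|-kN\psi-\tbinom k2\gamma(z,z).$$
For $k=n$ the divisor of this section is $W(V)$, and
\begin{equation}\label{deg}
\deg W(V)=nN+n(n-1)(h-1)=n^2h+n(c-h).
\end{equation}
For each $k$ the section has at most $CN^2$ zeros. So \eqref{pl} and the last bound in \eqref{green} give $\int_{|z|<2}|\nabla u_k|\,dA\leqslant CN^2$. As $|\nabla\log|w_k||=|w_k'/w_k|$, it follows that
\begin{equation}\label{logder}
\int_{|z|<2}|w_k'/w_k|\,dA\leqslant CN^2.
\end{equation}

\para{2.4} Let $X$ be a stable curve of genus $g$ and $L$ a line bundle of degree $N>2g-2$ on $X$. Put $n=N-g+1$.

If $X$ is irreducible, then $h^0(X,L)=n$. Following Widland and Lax \cite{LW}, one forms the Wronskian of a basis of $H^0(X,L)$ with the derivation $f\mapsto df/\zeta$, where $\zeta$ is a local generator of the dualizing sheaf $\omega_X$. The result is a section of $L^n\otimes\omega_X^{\binom n2}$, and the Weierstrass divisor $W_X(L)$ is its cycle of zeros. The multiplicity at a node is the sum of the orders of vanishing on the two branches.

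Now let $X$ be of compact type, that is, every node is separating. The Wronskian may then vanish identically on a component, and one uses limits of Weierstrass divisors, as in \cite[Lemma 2 and 5.2]{NY}. A smoothing of $(X,L)$ is a proper flat family $\pi:\cX\to S$ over a disc, with $X_0=X$ and $X_t$ smooth for $t\neq0$, together with a line bundle $\cL$ extending $L$. The surface $\cX$ may be singular. We let $W_X(L)$ be the limit of the divisors $W(H^0(X_t,\cL|_{X_t}))$ as $t\to0$. We shall only use that it is their limit along some sequence $t\to0$.

In both cases $W_X(L)$ is effective of degree $nN+n(n-1)(g-1)=gn^2$, and the Weierstrass measure is $\mu^W_L=W_X(L)/(gn^2)$.

\head{3. Convergence of Weierstrass measure for linear series}

\para{3.1} We begin with the mean value inequality. Let $\kappa_n=\prod_{k<n}k!$ and
$$P_n(x)=\det\Big(\frac{x_j^{i-1}}{(i-1)!}\Big)_{1\leqslant i,j\leqslant n}=\frac1{\kappa_n}\prod_{i<j}(x_j-x_i).$$

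\begin{lemm}
Let $f_1,\dots,f_n$ be holomorphic near the horizontal segment $I=[a,a+\rho]$, and suppose that their Wronskians $w_1,\dots,w_n$ have no zeros on $I$. Then for distinct $x_1,\dots,x_n\in I$,
$$\log\Big|\frac{\det(f_i(x_j))}{P_n(x)}\Big|\leqslant\log|w_n(a)|+4n\sum_{k=1}^n\int_I|w_k'/w_k|\,|dz|.$$
\end{lemm}

\noindent{\bf Proof} We may take $a=0$ and $x_1\leqslant\dots\leqslant x_n$, so that $P_n(x)\geqslant0$. Put $w_0=w_{-1}=1$ and $q_k=w_kw_{k-2}/w_{k-1}^2$. We show by induction on $n$ that
\begin{equation}\label{polya}
|\det(f_i(x_j))|\leqslant P_n(x)\prod_{k=1}^n\sup_I|q_k|^{\,n-k+1}.
\end{equation}
This is clear for $n=1$, as $q_1=f_1$. For $n>1$ let $\tilde f_i=(f_{i+1}/f_1)'$, $1\leqslant i<n$. The Wronskians of these functions are $\tilde w_k=w_{k+1}/f_1^{k+1}$, and so $\tilde q_k=q_{k+1}$. Divide the $j$-th column of $(f_i(x_j))$ by $f_1(x_j)$, take differences of consecutive columns, and expand along the first row. This gives
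$$\det(f_i(x_j))=\prod_{j=1}^nf_1(x_j)\int_{x_1}^{x_2}\!\cdots\int_{x_{n-1}}^{x_n}\det(\tilde f_i(t_j))\,dt_{n-1}\cdots dt_1.$$
For $f_i=x^{i-1}/(i-1)!$ the same identity says that the integral of $P_{n-1}(t)$ over this box is $P_n(x)$. Applying the induction hypothesis under the integral sign proves \eqref{polya}.

Finally $\log\sup_I|q_k|\leqslant\log|q_k(a)|+\int_I|q_k'/q_k|\,|dz|$, and $\prod_kq_k^{n-k+1}=w_n$ because $q_1\cdots q_k=w_k/w_{k-1}$. The lemma follows on writing $q_k'/q_k$ in terms of $w_k$, $w_{k-1}$ and $w_{k-2}$. \qed

\para{3.2} We return to the notation of {\bf 2.3}. For distinct points $x_1,\dots,x_n\in Y$ define
$$\Phi(x_1,\dots,x_n)=\log\|\det(s_i(x_j))\|-\sum_{i<j}G(x_i,x_j)+\log\kappa_n,$$
where the norm is taken in $L_{x_1}\otimes\dots\otimes L_{x_n}$. Let $M=\sup\Phi$. All suprema of $\Phi$ are over distinct points. If the points lie in one chart, then
\begin{equation}\label{local}
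\Phi=\log\Big|\frac{\det(f_i(x_j))}{P_n(x)}\Big|-N\sum_j\psi(x_j)-\sum_{i<j}\gamma(x_i,x_j).
\end{equation}
The quotient here is $\kappa_n$ times the determinant of the divided differences $f_i[x_1,\dots,x_j]$, so it tends to $w_n(a)$ when all the $x_j$ tend to $a$. Thus $\Phi$ tends to $u_n(a)$, and
\begin{equation}\label{upper}
u_n\leqslant M\quad\text{on }Y.
\end{equation}

\begin{lemm}
Let $I=[a,a+\rho]$ be a segment in one of the charts, with $|a|<1$ and $0<\rho\leqslant1$. Then
$$M\leqslant\sup_{I^n}\Phi+nc\,\big(\log(1/\rho)+C\big).$$
\end{lemm}

\noindent{\bf Proof} Take distinct points with $\Phi(x_1,\dots,x_n)>-\infty$ and fix $x_2,\dots,x_n$. As a function of the first point, the determinant is a non-zero section of $L$, up to a fixed one-dimensional factor. It vanishes at $x_2,\dots,x_n$, so its divisor is $x_2+\dots+x_n+E$ with $E$ effective of degree $c$. By \eqref{pl},
$$\Phi(x,x_2,\dots,x_n)=\sum_{y\in E}G(x,y)+\mathrm{const}.$$
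By \eqref{green}, the sum is at most $Cc$ at $x=x_1$, and its mean over $I$ is at least $c(\log\rho-C)$. Hence $x_1$ can be replaced by a point of $I\setminus\{x_2,\dots,x_n\}$ in such a way that $\Phi$ drops by at most $c(\log(1/\rho)+C)$. Now do the same with $x_2,\dots,x_n$ in turn. \qed

\para{3.3} {\bf Proof of Theorem 2}

Fix a chart and let $\rho=N^{-4}$. For almost every $a$ in the unit disc, the segment $I=[a,a+\rho]$ contains no zero of $w_1,\dots,w_n$. On $I^n$ the last two terms of \eqref{local} differ from their values at $(a,\dots,a)$ by at most $CN^2\rho\leqslant C$. So \eqref{upper}, Lemma 2 and Lemma 1 give
$$0\leqslant M-u_n(a)\leqslant Cnc\log N+C+4n\sum_{k=1}^n\int_0^\rho|w_k'/w_k|(a+t)\,dt.$$
In particular $M$ is finite. Integrate over $|a|<1$. By Fubini's theorem and \eqref{logder}, the last term contributes at most $Cn^2\rho N^2\leqslant C$. Summing over the charts, we obtain
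$$\int_Y|M-u_n|\,\mu\leqslant Cn(c+1)\log N.$$
By \eqref{pl}, $dd^c(u_n-M)=W(V)-(\deg W(V))\mu$. Therefore
$$\Big|\int_Y\phi\,W(V)-\deg W(V)\int_Y\phi\,\mu\Big|=\Big|\int_Y(u_n-M)\,dd^c\phi\Big|\leqslant Cn(c+1)\log N\;\|\phi\|_{C^2}.$$
By \eqref{deg}, $(\deg W(V))\mu=n^2\mu^B_Y+n(c-h)\mu$, and the theorem follows. \qed

\head{4. Weierstrass measure on stable curves}

\para{4.1} It is enough to prove \eqref{rate}, because the functions $\phi$ allowed there are dense in $C(X)$ and all the measures involved have mass one. So let $L$ have degree $N>2g-2$, and let $n=N-g+1$. Then $n\geqslant N/2$. Every linear series below has degree $N$ and vector space dimension $n$, so the bound in Theorem 2 is $Cn\log N\,\|\phi\|_{C^2}$, where $C$ now depends only on $X$.

\para{4.2} {\bf Proof of Theorem 1(a)}

Let $V=\tau^*H^0(X,L)\subset H^0(\hX,\tau^*L)$ and $\tau^{-1}(p_i)=\{a_i,b_i\}$. We have $\tau^*\omega_X=K_{\hX}(\sum_i(a_i+b_i))$. Away from the points $a_i,b_i$, the pull-back of the Wronskian of $H^0(X,L)$ is the Wronskian of $V$. The former is a section of $\tau^*L^n\otimes(\tau^*\omega_X)^{\binom n2}$ and the latter is a section of $\tau^*L^n\otimes K_{\hX}^{\binom n2}$. So their orders at each $a_i$ and each $b_i$ differ by $\binom n2$, and
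$$W_X(L)=\tau_*W(V)+n(n-1)\sum_{i=1}^kp_i.$$
Divide by $gn^2$ and apply Theorem 2 to $V$. This gives \eqref{rate}. \qed

\para{4.3} Let $X$ be of compact type. Its components are smooth, and their genera add up to $g$. Fix a smoothing $(\cX,\cL)$ of $(X,L)$.

\begin{lemm}
Each component $Y$ of $X$ carries a line bundle $L_Y$ of degree $N$ and an $n$-dimensional subspace $V_Y\subset H^0(Y,L_Y)$ such that $W_X(L)$ and $W(V_Y)$ agree on $Y$ away from the nodes of $X$.
\end{lemm}

\noindent{\bf Proof} A node $p$ divides $X$ into two subcurves $Z$ and $Z'$. Near $p$ the surface $\cX$ has an equation $xy=t^r$ with $r\geqslant1$, where $Z=\{x=0\}$ and $Z'=\{y=0\}$. The functions $x$ near $p$, $t^r$ off $Z'$, and $1$ off $Z$ define a Cartier divisor $rZ$. In the same way one defines $rZ'$, and $rZ+rZ'=\dv(t^r)$. It follows that $\cO(rZ)$ has degree $1$ on the component of $Z'$ through $p$, degree $-1$ on the component of $Z$ through $p$, and degree $0$ on all the others. Twisting by these bundles and their inverses moves degree across the nodes and does not change $\cL$ on the fibers $X_t$, $t\neq0$. We may therefore assume that $\cL$ has degree $N$ on $Y$ and degree $0$ on every other component. Put $L_Y=\cL|_Y$.

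The sheaf $\pi_*\cL$ is coherent and torsion free of rank $n$, so it has a basis $S_1,\dots,S_n$ near $t=0$. These sections are linearly independent on each fiber $X_{t_0}$ with $t_0$ small, since a section vanishing on that fiber is divisible by $t-t_0$. For $t_0\neq0$ they thus form a basis of $H^0(X_{t_0},\cL|_{X_{t_0}})$. They also remain independent on $Y$. Indeed, a section of $\cL|_X$ which vanishes on $Y$ has a zero on each adjacent component, where the degree is $0$. It then vanishes on those components, and by repeating the argument on all of $X$. Let $V_Y$ be the span of the $S_i|_Y$.

Near a point of $Y$ which is not a node, $\cX$ has coordinates $(z,t)$. In a local frame of $\cL$, the Wronskian of $S_1,\dots,S_n$ with respect to $z$ is holomorphic in $(z,t)$. At $t=0$ it is the Wronskian of $V_Y$, which is not identically zero. The lemma now follows from Hurwitz's theorem. \qed

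\para{4.4} {\bf Proof of Theorem 1(b)}

By Lemma 3, the cycle
$$R=W_X(L)-\sum_YW(V_Y)$$
is supported on the nodes. At any point of $Y$, the vanishing orders $\alpha_1<\dots<\alpha_n$ of the sections in $V_Y$ are at most $N$. So the multiplicity $\sum_i(\alpha_i-i+1)$ of $W(V_Y)$ there is at most $n(N-n+1)=ng$. As $W_X(L)$ is effective, each coefficient of $R$ is at least $-2ng$. On the other hand, if $h_Y$ denotes the genus of $Y$, then \eqref{deg} and $\sum_Yh_Y=g$ give
$$\deg R=-n\sum_Y(g-h_Y)\leqslant0.$$
Hence the absolute values of the coefficients of $R$ add up to at most $4ng$ times the number of nodes. Divide by $gn^2$ and apply Theorem 2 to each $V_Y$. This gives \eqref{rate}, with a constant independent of the smoothing. \qed

\end{document}
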